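\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
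\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bDe}{\mathbf{\Delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Coupled Hirota equations with non-parallel boundary conditions]
{Long-time behavior of the defocusing coupled Hirota equations with non-parallel boundary conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $N$-component defocusing Hirota equations, which include the defocusing Manakov system, are studied with non-parallel asymptotic polarization vectors. For two components these boundary conditions are known to exclude pure solitons. Here the structure that forms instead is determined. When the vectors are non-orthogonal, the coherence matrix $\q\q^\dagger$ converges to an explicit self-similar wall of width $\sqrt t$. The wall drifts by an explicit multiple of $\ln t$, and the integrated error stays bounded. When the vectors are orthogonal, the width is $\sqrt{t\ln t}$ and the averaged profile is $y/\sqrt{y^2+4n/\pi}$, where $n<\infty$ is the order of the zero of a scattering coefficient at the origin. The initial data are smooth, approach the background rapidly and may be arbitrarily large. Nothing is assumed about discrete eigenvalues, other spectral singularities or the branch points. The proof combines a sum rule that is uniform in space and time with a comparison principle for the inverse problem near a single point of the spectrum.
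\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A light field in a fiber, or a condensate with several internal states, carries a polarization in addition to an intensity and a phase. When two regions of equal intensity and different polarization are brought into contact, a wall forms between them, and it is natural to ask how this wall evolves. The basic integrable models for this situation are the Manakov system~\cite{Man} and its third-order extension, the coupled Hirota equations~\cite{TP}. In the defocusing regime with $N\ge2$ components they read
\begin{equation}\label{eq}
\ii\q_t+\q_{xx}-2(\|\q\|^2-1)\q+\ii\sigma\left[\q_{xxx}-3\|\q\|^2\q_x-3(\q^\dagger\q_x)\q\right]=\mathbf 0,
\end{equation}
where $\q(x,t)\in\mathbb C^N$ and $\sigma\in\R$. We impose the non-parallel non-zero boundary conditions (NZBCs)
\begin{equation}\label{bc}
\lim_{x\to\pm\infty}\q(x,t)=\q_\pm,\qquad \|\q_\pm\|=1,\qquad \alpha:=|\q_-^\dagger\q_+|<1 .
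\end{equation}
Any other common amplitude reduces to $1$ by scaling. The case $N=2$ gives the defocusing-defocusing coupled Hirota equations, and $\sigma=0$ gives the Manakov system. Throughout, the initial datum satisfies~\eqref{bc} and $\q_x(\cdot,0)$ belongs to the Schwartz class.

For parallel NZBCs, the inverse scattering transform (IST) of the defocusing Manakov system was constructed by Prinari, Ablowitz and Biondini~\cite{PAB} and by Biondini and Kraus~\cite{BK}. Prinari, Biondini and Trubatch~\cite{PBT} treated more components. Abeya, Biondini and Prinari~\cite{ABP} developed the IST of the Manakov system with non-parallel NZBCs, and Han, Ma and Zhang~\cite{HMZ} did so for~\eqref{eq} with $N=2$. The latter paper gives a formal solution of the Riemann-Hilbert (RH) problem and shows that no potential is reflectionless~\cite[Theorem 3]{HMZ}. It leaves the behavior of the solutions open, suggests that dispersive shocks may arise, and asks about more components.

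The long-time results known to us concern parallel NZBCs. Geng, Zhang and Wei~\cite{GZW} analyzed the soliton region of the Manakov system, assuming finitely many simple eigenvalues on the circle and generic branch points. Their result excludes the directions $x/t\approx0$, which is where a polarization wall is located when $\sigma=0$. Painlev\'e asymptotics were obtained by Zhang, Geng, Li and Liu~\cite{ZGLL}, and by Lin and Fan~\cite{LF} for the scalar Hirota equation.

A guide for the non-parallel case is the isotropic Landau-Lifshitz equation. Its self-similar solutions go back to~\cite{LRT} and were analyzed by Guti\'errez, Rivas and Vega~\cite{GRV}. Gamayun, Miao and Ilievski~\cite{GMI} observed numerically that magnetic domain walls approach these solutions. They also found that antiparallel walls spread logarithmically faster, and traced this to a zero of a scattering coefficient. Misguich, Pavloff and Pasquier~\cite{MPP} compared the antiparallel wall with self-similar solutions whose parameter grows in time. Unlike that equation, \eqref{eq} has a variable density and supports sound waves, dark solitons and dark-bright solitons.

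In this paper we replace the non-existence theorem of~\cite{HMZ} by an asymptotic description of the wall, for every $N$ and $\sigma$. The description concerns the matrix $\q\q^\dagger$, whose entries are equivalent to the Stokes parameters. It is given in Theorem~\ref{thm:non} for $\alpha>0$ and in Theorem~\ref{thm:ort} for $\alpha=0$. In particular, the power orthogonal to $\q_+$ that lies to the right of the wall satisfies
\begin{equation}\label{power}
\mathcal M(t):=\int_{-3\sigma t}^\infty\left(\|\q\|^2-|\q_+^\dagger\q|^2\right)\dd x=
\begin{cases}
c_\alpha\sqrt t+\frac12\alpha\ell\ln t+O(1),&0<\alpha<1,\\[1mm]
\sqrt{\dfrac{n\,t\ln t}{\pi}}\left[1+O\Big(\dfrac{\ln\ln t}{\ln t}\Big)\right],&\alpha=0,\ n<\infty,
\end{cases}
\end{equation}
as $t\to+\infty$. Here $c_\alpha>0$ depends only on $\alpha$, and $\ell$ is an explicit integral of the initial datum. The integer $n$ equals $1$ unless $\int\q_-^\dagger\q\q^\dagger\q_+\dd x=0$.

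The main difficulty is that little is known about the full RH problem. For example, its solvability and the existence of spectral singularities are both left open in~\cite{HMZ}. We therefore do not deform it. Instead we prove a bound for the Jost eigenfunctions that is uniform in $(x,t)$, by a positivity argument in the spirit of the sum rules of Deift and Killip~\cite{DK}. This bound controls the entire spectrum outside a small disc around $z=0$. Inside the disc we compare with the parabolic cylinder model of Its~\cite{Its} and Deift and Zhou~\cite{DZ}, using the maximum principle in place of a small-norm argument.

The paper is organized as follows. Section~\ref{s:direct} treats the direct problem and global existence. Section~\ref{s:bounds} contains the uniform bounds, and Section~\ref{s:model} describes the model problem. In Section~\ref{s:inverse} we prove the comparison principle and apply it to non-orthogonal and orthogonal boundary conditions. Section~\ref{s:final} contains concluding remarks.

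\section{Direct scattering problem}\label{s:direct}

We write $*$ for complex conjugation, $\|\cdot\|$ for the Euclidean or operator norm, and $\DD^+=\{\im z>0\}$. Constants $C$ may depend on $N$, $\sigma$ and the initial datum, but never on $x$ or $t$. Since~\eqref{eq} is invariant under constant unitary maps, we may assume that
\[
\q_+=\be_1,\qquad \q_-=a_0^*\be_1+b_0^*\be_2,\qquad a_0=\q_-^\dagger\q_+,\quad b_0\ne0 .
\]
Put $\bP_\pm=\q_\pm\q_\pm^\dagger$. A $2\times2$ matrix that is compared with an $N\times N$ matrix is understood to be extended by zeros. By a solution we mean one for which $\q-\q(\cdot,0)$ is a $C^1$ function of $t$ with values in the Schwartz class.

\subsection{Lax pair and uniformization variable}

As in~\cite{HMZ}, and for every $N$, equation~\eqref{eq} is the compatibility condition of $\psi_x=\bX\psi$ and $\psi_t=\bT\psi$, where
\begin{gather*}
\bX=\ii k\bJ+\ii\bQ,\qquad \bJ=\begin{pmatrix}1&0\\0&-\bI_N\end{pmatrix},\qquad
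\bQ=\begin{pmatrix}0&-\q^\dagger\\ \q&0\end{pmatrix},\\
\bT=(2k+4\sigma k^2)\bX-(1+2\sigma k)(\ii\bJ\bQ^2+\bQ_x\bJ)-\ii\bJ+\sigma\big([\bQ,\bQ_x]-2\ii\bQ^3-\ii\bQ_{xx}\big).
\end{gather*}
Let $u(\psi)$ be the first row of $\psi$ and $v(\psi)$ the remaining $N$ rows, and put $\langle\psi,\varphi\rangle=\psi^\dagger\bJ\varphi$. For real $k$ the matrices $\bJ\bX$ and $\bJ\bT$ are skew-Hermitian, so the pairing of two solutions is independent of $x$ and $t$. For complex $k$,
\begin{equation}\label{mono}
\partial_x\langle\psi,\psi\rangle=-2\im k\,\|\psi\|^2 .
\end{equation}
We set $k=\frac12(z+z^{-1})$, $\lambda=\frac12(z-z^{-1})$ and
\[
\delta_1=\lambda x+2\lambda[k+\sigma(3k^2-\lambda^2)]t,\qquad \delta_2=-kx-(\lambda^2+k^2+4\sigma k^3)t .
\]
The difference of these phases is regular at $z=0$:
\begin{equation}\label{theta}
\theta:=\delta_1-\delta_2=\xi z+t(z^2+\sigma z^3),\qquad \xi:=x+3\sigma t .
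\end{equation}

\subsection{Jost solutions, scattering coefficients and analyticity}

Let the columns of $\q_\pm^\perp$ be an orthonormal basis of the orthogonal complement of $\q_\pm$, with $\q_+^\perp=(\be_2,\dots,\be_N)$. For $z\in\R\setminus\{0,\pm1\}$, let $f_\pm\ee^{\ii\delta_1}$, $g_\pm\ee^{\ii\delta_2}$ and $h_\pm\ee^{-\ii\delta_1}$ be the solutions of $\psi_x=\bX\psi$ such that
\[
f_\pm\to\begin{pmatrix}z\\ \q_\pm\end{pmatrix},\qquad
g_\pm\to\begin{pmatrix}0\\ \q_\pm^\perp\end{pmatrix},\qquad
h_\pm\to\begin{pmatrix}1\\ z\q_\pm\end{pmatrix},\qquad x\to\pm\infty .
\]
For each of these solutions, $\psi_t-\bT\psi$ solves the $x$-equation and tends to zero as $x\to\pm\infty$. Hence it vanishes. Uniqueness also gives the symmetries
\begin{equation}\label{sym}
h_\pm(z)=zf_\pm(1/z),\qquad g_\pm(z)=g_\pm(1/z).
\end{equation}
The scattering coefficients
\[
a(z)=-\langle f_-,f_+\rangle,\qquad b(z)=-\ee^{-\ii\theta}\langle f_-,g_+\rangle,\qquad d(z)=\frac{\langle h_-,h_+\rangle}{1-z^2}
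\]
do not depend on $x$ or $t$. Here $b$ is a row of length $N-1$. We also need the auxiliary eigenfunction
\begin{equation}\label{chi}
\chi=a\,g_+-\ee^{\ii\theta}f_+b=f_+\langle f_-,g_+\rangle-g_+\langle f_-,f_+\rangle .
\end{equation}
Up to sign, its $j$th column is the contraction of $f_+\wedge g_{+,j}$ with $f_-^\dagger\bJ$. The use of exterior products follows~\cite{PBT}.

\begin{lemma}\label{lem:an}
Fix $(x,t)$. The functions $f_+(z)$, $f_-(z^*)^*$, $h_-(z)$, $h_+(z^*)^*$ and $f_+\wedge g_{+,j}$ extend analytically to $\DD^+$. They are continuous up to $\R\setminus\{0\}$ and are $O(1+|z|)$ throughout $\DD^+$. Consequently $\chi$ also extends analytically.
\end{lemma}

\begin{proof}
With $\bX_+$ and $\bQ_+$ the limits at $+\infty$, the function $f_+$ solves
\[
f_+(x)=f_+(+\infty)-\ii\int_0^\infty\ee^{-w(\bX_+-\ii\lambda)}\big[(\bQ-\bQ_+)f_+\big](x+w)\dd w .
\]
Let $V$ be the span of the first two coordinate vectors of $\mathbb C^{N+1}$. The exponential equals $\ee^{\ii zw}$ on $V^\perp$, and on $V$ it equals
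\[
\bI+\frac{\ee^{2\ii\lambda w}-1}{1-z^2}\begin{pmatrix}1&-z\\ z&-z^2\end{pmatrix}.
\]
For $\im z\ge0$ we have $\im\lambda\ge0$, so the kernel is $O(1+w)$ uniformly in $z$. Thus the Neumann series for $f_+/(z+\ii)$ converges uniformly.

In the corresponding equation for $f_+\wedge g_{+,j}$, the kernel is given by the same matrix on $V\wedge V^\perp$. It equals $\ee^{-\ii w/z}$ on $V\wedge V$ and $\ee^{\ii zw}$ on $V^\perp\wedge V^\perp$, so the same bound holds. The function $f_-$ is treated like $f_+$, and~\eqref{sym} gives the claim for $h_\pm$.
\end{proof}

\subsection{Asymptotic behavior and conserved quantities}

Define
\begin{gather*}
\bOm(x,t)=\int_x^\infty(\q\q^\dagger-\bP_+)\dd x',\qquad
\vartheta=\int_\R\big(\q_-^\dagger\q\q^\dagger\q_+-a_0\big)\dd x,\\
\mu_+=\tr\bOm=\int_x^\infty(\|\q\|^2-1)\dd x',\qquad \mu_-=\int_{-\infty}^x(\|\q\|^2-1)\dd x',
\end{gather*}
and the $N\times N$ matrix $\bW=(v(f_+),v(g_+))$.

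\begin{lemma}\label{lem:exp}
Fix $(x,t)$. As $z\to0$ along $\R$, the functions $f_\pm,g_\pm,h_\pm,a,b,d$ have complete asymptotic expansions in nonnegative powers of $z$. Those of $h_\pm$ hold in their closed half-planes of analyticity. Moreover,
\begin{gather}
\bW=\bI-\ii z\bOm+O(z^2),\qquad u(h_\pm)=1\pm\ii z\mu_\pm+O(z^2),\qquad v(h_\pm)=O(z),\label{expW}\\
a=a_0-\ii\vartheta z+O(z^2),\qquad b=(b_0,0,\dots,0)+O(z),\qquad |a|^2+\|b\|^2=1+O(z^2),\label{expa}\\
d=1+\ii z(\mu_++\mu_-)+O(z^2).\label{expd}
\end{gather}
In particular, $\vartheta$ and $\mu_++\mu_-$ are conserved.
\end{lemma}

\begin{proof}
The components of $f$, $g$ and $h$ satisfy, respectively,
\begin{align*}
zu_x&=\ii u-\ii z\q^\dagger v,& v_x&=-\ii zv+\ii\q u,\\
zu_x&=\ii(1+z^2)u-\ii z\q^\dagger v,& v_x&=\ii\q u,\\
zv_x&=-\ii v+\ii z\q u,& u_x&=\ii zu-\ii\q^\dagger v .
\end{align*}
Insert power series in $z$. In each line the first equation determines the coefficients of one component algebraically. The second determines those of the other component by integration from $\pm\infty$. By induction, all coefficients approach those of the limiting vector rapidly, together with their derivatives.

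The partial sum of degree $j\ge1$ therefore solves the $x$-equation up to $O(z^j)$ times a function that decreases rapidly at $\pm\infty$. The Volterra kernels are bounded for $|z|\le\frac12$ in the stated regions, so the remainder is $O(z^j)$. As $j$ is arbitrary, the expansions exist.

The first coefficients give~\eqref{expW}, together with $u(f_\pm)=O(z)$, $u(g_+)=O(z)$ and
\[
v(f_-)=\q_-+\ii z\int_{-\infty}^x(\q\q^\dagger-\bI)\q_-\dd x'+O(z^2).
\]
Hence $(a,\ee^{\ii\theta}b)=\q_-^\dagger(\bI-\ii z\mathbf H)+O(z^2)$, where $\mathbf H=\bOm+\int_{-\infty}^x(\q\q^\dagger-\bP_-)\dd x'$ is Hermitian. This proves~\eqref{expa}. Formula~\eqref{expd} follows from~\eqref{expW}.
\end{proof}

Below we write $\m_\pm=v(h_\pm)/u(h_\pm)$. The next statement follows by standard arguments.

\begin{proposition}\label{pro:glob}
The initial value problem has a unique global solution. The norms $\|\q\|_{L^\infty}$ and $\big\|\,\|\q\|^2-1\big\|_{L^2}$ are bounded in $t$.
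\end{proposition}

\begin{proof}
Write~\eqref{eq} as
\[
\q_t=\ii\q_{xx}-\sigma\q_{xxx}+3\sigma(\|\q\|^2\bI+\q\q^\dagger)\q_x-2\ii(\|\q\|^2-1)\q .
\]
The dispersive part is skew-adjoint and the coefficient of $\q_x$ is Hermitian. The classical energy method~\cite{Kato} thus gives a unique local solution with $\q-\q(\cdot,0)$ in every $H^j$. It continues as long as $\|\q\|_{W^{1,\infty}}$ is bounded. The commutator with a weight $(1+x^2)^{l/2}$ lowers $l$ by one and costs at most two derivatives. By induction on $l$, the difference stays in the Schwartz class.

Both $\m_\pm$ solve $2k\m=\q+\ii\m_x+\m\q^\dagger\m$. They therefore have the same expansion $\m\sim\sum_{j\ge1}\m^{(j)}(2k)^{-j}$, with
\[
\m^{(1)}=\q,\qquad \m^{(j+1)}=\ii\m^{(j)}_x+\sum_{l=1}^{j-1}\m^{(l)}\q^\dagger\m^{(j-l)} .
\]
Since $\langle h_-,h_-\rangle=1-z^2$, we obtain $\ln d\sim\ln[u(h_+)/u(h_-)]\sim\ii\int(\q^\dagger\m-z)\dd x$ as formal series. The orders $j=1,3,5$ give, after integration by parts, the conserved quantities
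\begin{gather*}
\int(\|\q\|^2-1)\dd x,\qquad \int\big[\|\q_x\|^2+(\|\q\|^2-1)^2\big]\dd x,\\
\int\big[\|\q_{xx}\|^2+O(\|\q\|^2\|\q_x\|^2)+2(\|\q\|^6-1)\big]\dd x .
\end{gather*}
The second bounds $\|\q\|_{L^\infty}$. Because $\|\q\|^6-1=(\|\q\|^2+2)(\|\q\|^2-1)^2+3(\|\q\|^2-1)$, the three together bound $\|\q_x\|_{H^1}$. Hence the solution is global.
\end{proof}

\section{Uniform bounds for the eigenfunctions}\label{s:bounds}

\subsection{Sum rule}

For real $z$ with $0<|z|<1$, the matrices
\[
\bY_\pm=\big((1-z^2)^{-1/2}h_\pm,\ (1-z^2)^{-1/2}f_\pm,\ g_\pm\big)
\]
satisfy $\bY_\pm^\dagger\bJ\bY_\pm=\bJ$, and hence also $\bY_\pm\bJ\bY_\pm^\dagger=\bJ$. Let $\Lambda_\pm\ge1$ be the modulus of the upper left entry. These identities show that the off-diagonal blocks have norm $(\Lambda_\pm^2-1)^{1/2}$ and that the lower right block has norm $\Lambda_\pm$.

Put $\Lambda=\max(\Lambda_+,\Lambda_-)$ and extend it by $\Lambda(1/z)=\Lambda(z)$. Using~\eqref{sym}, we obtain
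\begin{equation}\label{real}
\begin{aligned}
&\|\bW\|\le\Lambda,\quad |u(h_\pm)|\le\Lambda, &&0<|z|<1,\\
&\|f_\pm\|,\|h_\pm\|\le2|z+\ii|\Lambda,\quad \|g_+\|\le2\Lambda, &&z\in\R\setminus\{0,\pm1\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:sum}
For all $(x,t)\in\R^2$,
\[
\int_\R\frac{\ln\Lambda(z;x,t)}{z^2}\dd z\le C .
\]
\end{theorem}

\begin{proof}
The map $z\mapsto k$ sends the lower half of the unit disc onto $\{\im k>0\}$. For such $z$, the solution associated with $h_+(z)$ decays at $+\infty$, and the one associated with $h_-(z^*)$ decays at $-\infty$. By~\eqref{mono} both have positive self-pairing, so $\|\m_+(z)\|<1$ and $\|\m_-(z^*)\|<1$. Therefore
\[
\mathcal G(k)=\frac{1+\varsigma}{1-\varsigma},\qquad \varsigma=\m_-(z^*)^\dagger\m_+(z),
\]
is analytic with positive real part. By~\eqref{expW}, $\mathcal G(\ii\eta)=1+O(\eta^{-2})$ as $\eta\to+\infty$ for fixed $(x,t)$.

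For real $|k|>1$ we have $1-\|\m_\pm\|^2=\Lambda_\pm^{-2}$ and $|d|=\Lambda_+\Lambda_-|1-\varsigma|$. Since $1-|\varsigma|^2\ge\Lambda_\pm^{-2}$ for both signs,
\[
\re\mathcal G=\frac{1-|\varsigma|^2}{|1-\varsigma|^2}\ge\frac{\Lambda^2}{|d|^2}.
\]
A positive harmonic function dominates the Poisson integral of its boundary values. Thus
\[
\pi\eta\,[\re\mathcal G(\ii\eta)-1]\ge\int_{|k|>1}\frac{\eta^2}{k^2+\eta^2}\left(\frac{\Lambda^2}{|d|^2}-1\right)\dd k-2 .
\]
Letting $\eta\to\infty$ and using monotone convergence gives
\begin{equation}\label{sumrule}
\int_{|k|>1}\frac{\Lambda^2-1}{|d|^2}\dd k\le2+\int_{|k|>1}\big(1-|d|^{-2}\big)_+\dd k .
\end{equation}
The right side does not depend on $(x,t)$. It is finite because $|d|^2=1+O(k^{-2})$ by~\eqref{expd}.

Lemma~\ref{lem:an} at $x=t=0$ gives $|d|\le C/(1-z^2)$ on $(-1,1)$. With $w=(1-z^2)^3$, inequality~\eqref{sumrule} therefore yields
\[
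\int_{-1}^1w\,(\Lambda^2-1)\frac{\mathrm dz}{z^2}\le C .
\]
Now $\ln\Lambda^2\le w(\Lambda^2-1)-\ln w$, and $z^{-2}\ln w$ is integrable on $(-1,1)$. This bounds the part $|z|<1$ of the integral in the theorem. The part $|z|>1$ equals $\int_{-1}^1\ln\Lambda\dd z$, which is smaller.
\end{proof}

Let $\Pi(z)\ge0$ be the Poisson integral of $\ln\Lambda$ in $\DD^+$. Theorem~\ref{thm:sum} gives
\begin{equation}\label{Pi}
\Pi(\ii\eta)\le C\eta,\qquad\eta>0 .
\end{equation}
After division by $z+\ii$, the five functions in Lemma~\ref{lem:an} are bounded and analytic. The logarithm of the norm of such a function is at most the Poisson integral of its boundary values. Thus~\eqref{real} and~\eqref{chi} imply
\begin{equation}\label{cplx}
\|f_+(z)\|+\|\chi(z)\|+\|h_-(z)\|+\|h_+(z^*)\|\le C\ee^{3\Pi(z)},\qquad z\in\DD^+,\ |z|\le1 .
\end{equation}

\subsection{An inequality in a half-disc}

The following is a variant of the classical boundary inequalities of Julia and Carleman. Let $\DD_\rho^+=\DD^+\cap\{|z|<\rho\}$ with $0<\rho\le\frac12$.

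\begin{lemma}\label{lem:half}
Fix $(x,t)$. Let $F$ be analytic in $\DD_\rho^+$ and continuous on its closure except at $0$, where it grows at most like a power of $1/|z|$. Suppose that $F=1+\ii\gamma z+O(z^2)$ for real $z\to0$. Suppose also that
\[
|F|\le B\ee^{3\Pi}\ \text{ on the arc},\qquad |F|\le\Lambda\ee^{\varepsilon}\ \text{ on }(-\rho,\rho)\setminus\{0\},
\]
where $B\ge1$ and $\varepsilon\ge0$ is continuous. Then, with $C$ as in~\eqref{Pi},
\[
-\re\gamma\le3C+\frac{4\ln B}{\pi\rho}+\frac1\pi\int_{-\rho}^\rho\frac{\varepsilon(z)}{z^2}\dd z .
\]
\end{lemma}

\begin{proof}
By the Phragm\'en-Lindel\"of principle, $(F-1-\ii\gamma z)/z^2$ is bounded in $\DD_\rho^+$. So $F$ is bounded and $\ln|F(\ii\eta)|=-\eta\re\gamma+O(\eta^2)$. The harmonic measure of the arc at $\ii\eta$ is $\frac4\pi\arctan(\eta/\rho)$. The maximum principle for the subharmonic function $\ln|F|-3\Pi$ gives
\[
\ln|F(\ii\eta)|\le3\Pi(\ii\eta)+\frac{4\ln B}{\pi}\arctan\frac\eta\rho+\frac\eta\pi\int_{-\rho}^\rho\frac{\varepsilon(z)}{z^2+\eta^2}\dd z .
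\]
Divide by $\eta$, use~\eqref{Pi} and let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:mu}
For all $(x,t)$ we have $|\mu_\pm(x,t)|\le C$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:half} with $\rho=\frac12$ and $\varepsilon=0$ to $u(h_-(z))$ and $u(h_+(z^*))^*$. By~\eqref{expW}, \eqref{real} and~\eqref{cplx}, this gives $\mu_\pm\le C$. The lower bounds follow because $\mu_++\mu_-$ is constant.
\end{proof}

\section{Model problem and its related properties}\label{s:model}

\subsection{Parabolic cylinder solutions}

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices and consider
\begin{equation}\label{LZ}
\phi_s=\tfrac{\ii}{4}(s\tau_3+2\kappa\tau_1)\phi .
\end{equation}
Put $\nu=\ii\kappa^2/2$ and $c=(1-\ii)/2$. The parabolic cylinder functions satisfy $D_\nu'(w)+\frac w2D_\nu=\nu D_{\nu-1}$ and $D_{\nu-1}'(w)-\frac w2D_{\nu-1}=-D_\nu$. Hence
\[
\phi(s;\kappa)=\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix}=\ee^{-\pi\kappa^2/8}\begin{pmatrix}D_\nu(cs)\\ c\kappa D_{\nu-1}(cs)\end{pmatrix}
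\]
solves~\eqref{LZ}. It is entire in $(s,\kappa)$. With $F^\#(s;\kappa)=F(s^*;\kappa^*)^*$, further solutions are
\[
\bPsi(s;\kappa)=\begin{pmatrix}\phi_1&-\phi_2^\#\\ \phi_2&\phi_1^\#\end{pmatrix},\qquad
\widehat\phi(s;\kappa)=\begin{pmatrix}\phi_2^\#(-s;\kappa)\\ \phi_1^\#(-s;\kappa)\end{pmatrix}.
\]
We use three facts from~\cite[\S\S12.2, 12.9]{DLMF}. First, $D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$. Second, $D_\nu(w)\sim w^\nu\ee^{-w^2/4}$ as $w\to\infty$ with $\arg w=-\pi/4$. Third, locally uniformly in $\nu\in\mathbb C$,
\begin{equation}\label{Dbound}
\ee^{w^2/4}D_\nu(w)=O\big(|w|^{\re\nu}+|w|^{-\re\nu-1}\big),\qquad |w|\ge1,\quad-\tfrac\pi4\le\arg w\le\tfrac{3\pi}4 .
\end{equation}

Let $s$ be real and $\kappa>0$. Then $\|\phi\|$ is constant in $s$, while $|\phi_1|\to1$ and $\phi_2=O(1/s)$ as $s\to+\infty$. Hence $\bPsi\in SU(2)$, and $\det\bPsi=1$ for all complex $(s,\kappa)$. From $|\Gamma(1+\ii\eta)|^2=\pi\eta/\sinh\pi\eta$ we get $|\phi_2(0)|^2=\frac12(1-\ee^{-\pi\kappa^2/2})$. Evaluating at $s=0$ now gives
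\begin{equation}\label{conn}
\widehat\phi=\bPsi\begin{pmatrix}-b_\kappa\\ a_\kappa\end{pmatrix},\qquad a_\kappa=\ee^{-\pi\kappa^2/2},\qquad b_\kappa=-2\phi_1^\#(0)\phi_2^\#(0).
\end{equation}
Set $r_\kappa=b_\kappa/a_\kappa$, so that $1+|r_\kappa|^2=\ee^{\pi\kappa^2}$ for $\kappa>0$. Define
\[
\bG(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
\bM(s;\kappa)=\bPsi\,\bG(-r_\kappa)\,\ee^{-\ii s^2\tau_3/8}=\big(\phi\,\ee^{-\ii s^2/8},\ a_\kappa^{-1}\widehat\phi\,\ee^{\ii s^2/8}\big).
\]
Then $\det\bM=1$. Whenever $\theta=(s^2-s_0^2)/4$, we have
\begin{equation}\label{key}
\bG(r_\kappa\ee^{\ii\theta})\,\ee^{\ii\theta\tau_3/2}\,\bPsi(s;\kappa)^{-1}=\ee^{-\ii s_0^2\tau_3/8}\,\bM(s;\kappa)^{-1}.
\end{equation}

\begin{lemma}\label{lem:M}
Let $\im s\ge0$.
\begin{itemize}
\item[(1)] If $\kappa>0$, then $\|\bM^{-1}\|=\|\bM\|\le2\ee^{\pi\kappa^2/2}$.
\item[(2)] For $|s|\ge1$, the matrix $|s|^{-\nu\tau_3}\bM$ and its inverse are bounded, uniformly for $\kappa$ in compact subsets of $\{|\re\nu|\le\frac12\}$.
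\end{itemize}
\end{lemma}

\begin{proof}
For $|\re\nu|\le\frac12$, estimate~\eqref{Dbound} shows that the two components of $\phi\,\ee^{-\ii s^2/8}$ are $O(|s|^{\re\nu})$ and $O(|s|^{-\re\nu})$. The same holds for $\widehat\phi\,\ee^{\ii s^2/8}$, because $\kappa\mapsto\kappa^*$ reverses the sign of $\re\nu$ and the components are interchanged. This proves (2). For $\kappa>0$ both vectors are bounded in $\DD^+$ and have norm $1$ on $\R$. Their norms are therefore at most $1$ in $\DD^+$, which proves (1).
\end{proof}

\subsection{Self-similar profile}

For real $s$ and $\kappa>0$, put
\[
\bS_j=\bPsi^{-1}\tau_j\bPsi,\qquad \bZ=s\bS_3+2\kappa\bS_1,\qquad \varrho=\sqrt{s^2+4\kappa^2}.
\]
Equation~\eqref{LZ} gives
\begin{equation}\label{frenet}
\bPsi^{-1}\bPsi_s=\tfrac\ii4\bZ,\qquad \bZ'=\bS_3,\qquad \bS_2'=\kappa\bS_3-\tfrac s2\bS_1,\qquad \bZ^2=\varrho^2\bI .
\end{equation}
Thus $\bZ$ is the self-similar vortex filament of~\cite{GRV}, and $\bS_3$ is its tangent.

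\begin{lemma}\label{lem:Z}
For all real $s$ and $\kappa>0$, we have $0\le\varrho-Z_{11}\le\varrho/(2\kappa^4)$.
\end{lemma}

\begin{proof}
By~\eqref{frenet}, $(\bZ/\varrho)'=4\kappa\varrho^{-3}\bS_2'$. Also $\bZ/\varrho\to\tau_3$ as $s\to+\infty$. Since $\|\bS_2\|=1$, integration by parts gives
\[
\|\bZ/\varrho-\tau_3\|\le4\kappa\Big(\varrho^{-3}+\int_s^\infty|(\varrho^{-3})'|\dd s'\Big)\le8\kappa(2\kappa)^{-3}=\kappa^{-2}.
\]
The matrix $\bZ/\varrho$ is traceless and Hermitian with square $\bI$. Therefore $1-Z_{11}/\varrho=\frac12\|\bZ/\varrho-\tau_3\|^2$.
\end{proof}

For $0<\alpha<1$ we define the profile of the wall by
\begin{equation}\label{p}
\p(y)=\frac{\phi_2(-y;\kappa_0)\,\q_++\alpha^{-1}(\q_-^\dagger\q_+)\,\phi_2(y;\kappa_0)\,\q_-}{\sqrt{1-\alpha^2}},\qquad
\kappa_0=\sqrt{-\tfrac2\pi\ln\alpha}.
\end{equation}
Since $a_{\kappa_0}=\alpha$, there is a real $\omega_0$ with $b_0/a_0=\ee^{2\ii\omega_0}r_{\kappa_0}$.

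\begin{lemma}\label{lem:p}
We have $\|\p\|=1$ and $\p\p^\dagger=\frac12\ee^{\ii\omega_0\tau_3}[\bI_2+\bS_3(y;\kappa_0)]\ee^{-\ii\omega_0\tau_3}$. Moreover, $\p\p^\dagger=\bP_\pm+O(1/|y|)$ as $y\to\pm\infty$.
\end{lemma}

\begin{proof}
Take $\kappa=\kappa_0$. The first row of~\eqref{conn} gives $-b_\kappa^*\phi_1^*(y)=\phi_2(-y)+\alpha\phi_2(y)$. Since $\bPsi^{-1}\be_1=(\phi_1^*,-\phi_2)^T$,
\[
-b_\kappa^*\ee^{-\ii\omega_0}\,\ee^{\ii\omega_0\tau_3}\bPsi^{-1}\be_1
=\phi_2(-y)\be_1+\alpha\phi_2(y)\begin{pmatrix}1\\ b_0^*/a_0^*\end{pmatrix}=\sqrt{1-\alpha^2}\,\p(y).
\]
As $|b_\kappa|^2=1-\alpha^2$, the first two claims follow. The last follows from~\eqref{p} and $\phi_2(y)=O(1/y)$ at $+\infty$.
\end{proof}

\section{Inverse problem and long-time behavior}\label{s:inverse}

\subsection{Comparison principle}

Let $n$ be the order of vanishing of $a$ at $z=0$. By~\eqref{expa}, $n=0$ when $\alpha>0$. When $\alpha=0$, we have $n=1$ exactly if $\vartheta\ne0$. Assume for now that $n<\infty$, and let $\widetilde a$ and $\widetilde b$ be the expansions of $a$ and $b$ truncated after $z^{n+1}$.

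For small real $z$, apply the Gram-Schmidt process to $\widetilde b^\dagger/b_0^*,\be_2,\dots,\be_{N-1}$ in $\mathbb C^{N-1}$. This gives a real-analytic unitary matrix $\bU(z)$ with
\[
\bU(0)=\bI,\qquad \widetilde b\,\bU=(\beta,0,\dots,0),\qquad \beta(0)=b_0 .
\]
Choose $\rho_0\le\frac12$ so that $\bU$ and $\beta$ continue analytically to $|z|\le\rho_0$, and so that $\beta$ and $\widetilde a/z^n$ have no zeros there. The local reflection coefficient $r=\beta/\widetilde a$ then satisfies $|r|\asymp|z|^{-n}$ in this disc. None of these objects depends on $(x,t)$.

\begin{theorem}\label{thm:comp}
Fix $(x,t)$ and $0<\rho\le\rho_0$. Let $\bK(z)=\bI+\ii z\bK_1+O(z^2)$ be a $2\times2$ matrix, analytic for $|z|\le\rho$, with $\bK_1$ Hermitian. Suppose that $\|\bG(r\ee^{\ii\theta})\bK\|\le B$ on the arc of $\DD_\rho^+$, where $B\ge1$. Then
\[
\|\bOm(x,t)-\bK_1\|\le C\big(\mathcal E+|\tr\bK_1|\big),\qquad
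\mathcal E=\frac{1+\ln(B\rho^{-n})}{\rho}+\int_{-\rho}^\rho\frac{\ln^+\|\bK(z)\|}{z^2}\dd z ,
\]
where $C$ is independent of $x$, $t$, $\rho$, $B$ and $\bK$.
\end{theorem}

\begin{proof}
Define the $N\times N$ matrix
\[
\bE=\big(v(f_+),\ v(\chi)\bU/\widetilde a\big)\,\big[\bG(r\ee^{\ii\theta})\bK\oplus\bI_{N-2}\big].
\]
It is analytic in $\DD_\rho^+$, continuous on the closure away from $0$, and of at most power growth at $0$. By~\eqref{cplx}, $\|\bE\|\le CB\rho^{-n}\ee^{3\Pi}$ on the arc. On the real segment, \eqref{chi} gives
\begin{equation}\label{Ereal}
\bE=\bW\begin{pmatrix}1&\ee^{\ii\theta}(\widetilde b-b)\bU/\widetilde a\\ 0&(a/\widetilde a)\bU\end{pmatrix}(\bK\oplus\bI).
\end{equation}
The middle factor is $\diag(1,\bU)+O(z^2)$, uniformly in $(x,t)$ because $|\ee^{\ii\theta}|=1$. By~\eqref{real},
\[
\|\bE\|\le\Lambda\exp\big(Cz^2+\ln^+\|\bK\|\big).
\]
By~\eqref{expW}, $\bE=\bI+\ii z(\bK_1-\bOm+\bU_1)+O(z^2)$ for real $z\to0$, where $\bU_1=\diag(0,-\ii\bU'(0))$ is a fixed matrix.

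Apply Lemma~\ref{lem:half} to $F=\be^\dagger\bE\be$, where $\be$ is an arbitrary unit vector. Since $\mathcal E\ge1$, we get
\[
\be^\dagger(\bOm-\bK_1)\be\le C\mathcal E .
\]
So every eigenvalue of the Hermitian matrix $\bOm-\bK_1$ is at most $C\mathcal E$. The sum of the eigenvalues is $\mu_+-\tr\bK_1$, which is at least $-C-|\tr\bK_1|$ by Corollary~\ref{cor:mu}. This bounds each eigenvalue from below.
\end{proof}

\begin{remark}\label{rem:flat}
Suppose that $a$ vanishes to infinite order. We may then choose any integer $n\ge1$ and put $\widetilde a=z^n$. The middle factor in~\eqref{Ereal} becomes $\diag(1,\mathbf 0)+O(z^2)$. The same proof with $\be=\be_1$ gives the one-sided bound $\Omega_{11}\le(\bK_1)_{11}+C\mathcal E$.
\end{remark}

\subsection{Non-orthogonal boundary conditions}

\begin{theorem}\label{thm:non}
Let $0<\alpha<1$, let $\p$ be given by~\eqref{p}, and put
\[
\ell=\frac1\pi\im\frac{\vartheta}{\q_-^\dagger\q_+},\qquad y=\frac{x+3\sigma t+\ell\ln t}{\sqrt t},\qquad
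\bDe(x,t)=\q\q^\dagger-\p(y)\p(y)^\dagger .
\]
For every $R>0$ there is a constant $C_R$ such that, for all large $t$ and every interval $I\subset\{x:|y|\le R\}$,
\begin{equation}\label{main1}
\Big\|\int_I\bDe\dd x\Big\|\le C_R,\qquad \int_I\|\bDe\|^2\dd x\le C_R .
\end{equation}
In the variable $y$ this gives $\|\bDe\|_{L^2(-R,R)}=O(t^{-1/4})$. Moreover, $\bDe\to0$ in $L^2(\R,\mathrm dy)$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
Let $|y|\le R$. Constants in this proof may depend on $R$.

\emph{Step 1: matching the data.} We let the parameter of the model depend on $z$. Define $\kappa(z)$ and $\omega(z)$ near $z=0$ by
\[
\ee^{\pi\kappa(z)^2}=1+r(z)r(z^*)^*,\qquad r(z)=\ee^{2\ii\omega(z)}r_{\kappa(z)},\qquad \kappa(0)=\kappa_0,\quad\omega(0)=\omega_0 .
\]
Both functions are analytic, and real for real $z$. Put $\nu(z)=\ii\kappa(z)^2/2$. By~\eqref{expa}, $\pi\kappa(z)^2=-2\ln|a(z)|+O(z^2)$ on $\R$, and therefore $\nu'(0)=-\ii\ell$. Fix $\rho\le\rho_0$, independent of $(x,t)$, so that $|\sigma|\rho\le\frac1{10}$ and so that these functions are analytic with $|\re\nu|\le\frac12$ on $|z|\le\rho$.

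For large $t$, the phase~\eqref{theta} has a real stationary point $z_0=-\xi/(2t)+O(1/t)$. Set
\[
s(z)=2\sqrt t\,(z-z_0)\sqrt{1+\sigma(z+2z_0)},\qquad s_0=s(0).
\]
Then
\[
\theta=\tfrac14\big(s(z)^2-s_0^2\big),\qquad s_0=\xi/\sqrt t+O(t^{-1/2}),\qquad s'(0)=2\sqrt t+O(1).
\]
The function $s$ is real on the real axis and $\re s'>0$ in the disc. Hence $\im s\ge0$ on the arc, where also $|s|\asymp\sqrt t$.

\emph{Step 2: comparison.} Take
\[
\bK(z)=\ee^{\ii(\omega(z)+\theta/2)\tau_3}\,\bPsi(s(z);\kappa(z))^{-1}\,t^{(\nu(z)-\nu(0))\tau_3/2}\,\bPsi(s_0;\kappa_0)\,\ee^{-\ii\omega_0\tau_3}.
\]
Then $\bK(0)=\bI$ and $\bK(z)\in SU(2)$ for real $z$. So $\bK_1$ is Hermitian and traceless, and $\ln^+\|\bK\|=0$ on the real segment. By~\eqref{key}, the product $\bG(r\ee^{\ii\theta})\bK$ equals
\[
\ee^{\ii(\omega(z)-s_0^2/8)\tau_3}\big[t^{-\nu(z)\tau_3/2}\bM(s(z);\kappa(z))\big]^{-1}
\]
times a unitary matrix. By Lemma~\ref{lem:M}(2), it is bounded on the arc uniformly in $t$. Theorem~\ref{thm:comp} gives $\bOm=\bK_1+O(1)$.

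We compute $\bK_1$ from~\eqref{frenet}. The terms containing $\omega'(0)$ and $\partial_\kappa\bPsi$ are bounded, so
\[
\ee^{-\ii\omega_0\tau_3}\bK_1\ee^{\ii\omega_0\tau_3}=\tfrac12\big[\xi\tau_3-\sqrt t\,\bZ(s_0)-\ell\ln t\;\bS_3(s_0)\big]+O(1).
\]
Since $\bZ'=\bS_3$ and $y=s_0+\ell t^{-1/2}\ln t+O(t^{-1/2})$, Taylor's formula yields
\begin{equation}\label{Om}
\bOm(x,t)=\tfrac12\ee^{\ii\omega_0\tau_3}\big[\xi\tau_3-\sqrt t\,\bZ(y;\kappa_0)\big]\ee^{-\ii\omega_0\tau_3}+O(1).
\end{equation}
By Lemma~\ref{lem:p}, the $x$-derivative of the main term is $\bP_+-\p\p^\dagger$. Subtracting~\eqref{Om} at the two endpoints of $I$ proves the first bound in~\eqref{main1}.

\emph{Step 3: strong convergence.} For an orthogonal projection $\bP$ of rank one, the Frobenius norm satisfies
\begin{equation}\label{Frob}
\|\q\q^\dagger-\bP\|_F^2=(\|\q\|^2-1)^2+2\tr\big[(\q\q^\dagger-\bP)(\bI-\bP)\big].
\end{equation}
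Take $\bP=\p\p^\dagger$ and integrate over $I$. The first term is bounded by Proposition~\ref{pro:glob}. The second is bounded after an integration by parts, because $\bDe$ has a bounded primitive and $\bP$ has bounded total variation on $I$. This proves the second bound in~\eqref{main1}.

For the tails, take $\bP=\bP_+$ in~\eqref{Frob}. By Corollary~\ref{cor:mu}, \eqref{Om} and Lemma~\ref{lem:Z},
\[
\frac1{\sqrt t}\int_{y>R}\|\q\q^\dagger-\bP_+\|_F^2\dd x
=\frac{O(1)-2\Omega_{11}|_{y=R}}{\sqrt t}\ \longrightarrow\ Z_{11}(R)-R\le\frac{2\kappa_0^2}{R}.
\]
The reflection $(x,\sigma)\mapsto(-x,-\sigma)$ preserves~\eqref{eq}, interchanges $\q_\pm$ and changes $y$ to $-y$. It gives the same bound for $y<-R$ with $\bP_-$. By Lemma~\ref{lem:p} and~\eqref{main1}, $\limsup_{t\to\infty}\int_\R\|\bDe\|^2\dd y$ is therefore at most a fixed multiple of $1/R$. Let $R\to\infty$.
\end{proof}

\begin{remark}
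The first bound in~\eqref{main1} is optimal in order. A translation of the initial datum leaves $\ell$ and $\p$ unchanged, but changes the integral by a quantity of order one. For the same reason, the bound fails if a non-zero shift $\ell\ln t$ is omitted.
\end{remark}

\subsection{Orthogonal boundary conditions}

When $\alpha=0$, the function $r$ has a pole at the origin and no single model matches it. We use one model for each column of $\bK$. On the scale of the wall, the first has a slightly smaller reflection coefficient than $r$ and the second a slightly larger one.

\begin{theorem}\label{thm:ort}
Let $\alpha=0$ and let $a$ vanish to finite order $n$ at $z=0$. Then, as $t\to+\infty$ and uniformly for $|\xi|\le\sqrt t\ln t$,
\begin{equation}\label{main2}
\int_x^\infty(\q\q^\dagger-\bP_+)\dd x'=\frac12\left(\sqrt{\xi^2+\frac{4n}{\pi}\,t\ln t}-\xi\right)(\bP_--\bP_+)+O\left(\sqrt{\frac t{\ln t}}\,\ln\ln t\right).
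\end{equation}
Consequently, as a function of $y=(x+3\sigma t)/\sqrt{t\ln t}$,
\begin{equation}\label{weak}
\q\q^\dagger\rightharpoonup\frac{\bP_++\bP_-}{2}+\frac{y}{\sqrt{y^2+4n/\pi}}\,\frac{\bP_+-\bP_-}{2}\qquad\text{weakly-$*$ in }L^\infty(\R).
\end{equation}
If $a$ vanishes to infinite order, then $\mathcal M(t)/\sqrt{t\ln t}\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: two models.} Put $L=\ln t$, $\rho=L^2/\sqrt t$ and $A=2n+7$. For large $t$, choose $\kappa_1,\kappa_2>0$ with
\[
|r_{\kappa_1}|=t^{n/2}L^{-A},\qquad |r_{\kappa_2}|=t^{n/2}L^{A}.
\]
Then $\pi\kappa_j^2=nL+O(\ln L)$. Let $s_0=\xi/\sqrt t$, $s=s_0+2\sqrt t\,z$ and $\theta_0=(s^2-s_0^2)/4=\theta-\sigma tz^3$. Define
\[
\bN^{(j)}(z)=\ee^{\ii\theta_0\tau_3/2}\,\bPsi(s;\kappa_j)^{-1}\bPsi(s_0;\kappa_j),\qquad
\Theta_j(z)=\frac{r(z)\,\ee^{\ii\sigma tz^3}}{r_{\kappa_j}} .
\]
Thus $r\ee^{\ii\theta}=\Theta_jr_{\kappa_j}\ee^{\ii\theta_0}$. Since $t\rho^3\to0$, we have $|\Theta_j|\asymp|z|^{-n}/|r_{\kappa_j}|$ for $|z|\le\rho$.

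The matrix $\bN^{(j)}$ is entire, equals $\bI$ at $z=0$ and is unitary on $\R$. On $[-\rho,\rho]$ we have $|s|+\kappa_j\le CL^2$. Repeated use of~\eqref{LZ} therefore gives
\begin{equation}\label{der}
\|\partial_z^l\bN^{(j)}\|\le C(\sqrt t\,L^2)^l\quad\text{on }[-\rho,\rho],\qquad 0\le l\le n+2 .
\end{equation}
Let $H$ be the Taylor polynomial of degree $n+1$ of $N^{(2)}_{12}$ at $z=0$, and set
\[
\bK=\begin{pmatrix}N^{(1)}_{11}&\Theta_2\big(N^{(2)}_{12}-H\big)\\[1mm] N^{(1)}_{21}/\Theta_1&N^{(2)}_{22}\end{pmatrix}.
\]
Subtracting $H$ removes the pole, so $\bK$ is analytic for $|z|\le\rho$.

\emph{Step 2: the error.} On $[-\rho,\rho]$, estimate~\eqref{der} and $\sqrt t|z|\le L^2$ give
\begin{align*}
|K_{21}|&\le C(\sqrt t|z|)^nL^{-A}\cdot\sqrt t\,L^2|z|\le CL^{-3}tz^2,\\
|K_{12}|&\le C(\sqrt t|z|)^{-n}L^{-A}\big(\sqrt t\,L^2|z|\big)^{n+2}=CL^{-3}tz^2 .
\end{align*}
The diagonal entries have modulus at most $1$. Hence $\ln^+\|\bK\|\le CL^{-3}tz^2$ there.

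Next, with $\widetilde\bN^{(j)}=\bG(r_{\kappa_j}\ee^{\ii\theta_0})\bN^{(j)}$, we have
\[
\bG(r\ee^{\ii\theta})\bK=\begin{pmatrix}\widetilde N^{(1)}_{11}&\Theta_2\big(\widetilde N^{(2)}_{12}-H\big)\\[1mm] \widetilde N^{(1)}_{21}/\Theta_1&\widetilde N^{(2)}_{22}\end{pmatrix}.
\]
By~\eqref{key} and Lemma~\ref{lem:M}(1), $\|\widetilde\bN^{(j)}\|\le2\ee^{\pi\kappa_j^2/2}\le t^C$ on the arc. The functions $H$ and $\Theta_j^{\pm1}$ are also bounded there by powers of $t$. We may thus take $B=t^C$, and
\[
\mathcal E\le C\big(L/\rho+L^{-3}t\rho\big)\le C\sqrt t/L .
\]

\emph{Step 3: the main term.} The off-diagonal entries of $\bK$ vanish to second order at $z=0$. By~\eqref{frenet},
\[
\bK_1=\diag(-w_1,w_2),\qquad w_j=\tfrac12\big[\sqrt t\,Z_{11}(s_0;\kappa_j)-\xi\big].
\]
Since $|s_0|\le L$, Lemma~\ref{lem:Z} gives
\[
\sqrt t\,Z_{11}(s_0;\kappa_j)=\sqrt{\xi^2+4t\kappa_j^2}+O(\sqrt t/L)=\sqrt{\xi^2+4ntL/\pi}+O\big(\sqrt{t/L}\,\ln L\big).
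\]
In particular, $\tr\bK_1=O(\sqrt{t/L}\ln L)$. As $\bP_+=\be_1\be_1^\dagger$ and $\bP_-=\be_2\be_2^\dagger$, Theorem~\ref{thm:comp} proves~\eqref{main2}.

Formula~\eqref{main2} shows that the integrals of $\q\q^\dagger$ over bounded $y$-intervals converge to those of the right side of~\eqref{weak}. Since $\q$ is bounded, \eqref{weak} follows.

Finally, suppose that $a$ vanishes to infinite order. We have $\mathcal M=\mu_+-\Omega_{11}$ at $\xi=0$. Remark~\ref{rem:flat}, applied to the same $\bK$, gives $\liminf\mathcal M(t)/\sqrt{tL}\ge\sqrt{n/\pi}$ for every $n\ge1$.
\end{proof}

\begin{remark}
The case $n=1$ is easy to recognize. For example, let $\q(x,0)=(\cos\varphi,\sin\varphi)^T$, where $\varphi(x)$ decreases from $\pi/2$ to $0$. Then $\vartheta=\int\sin\varphi\cos\varphi\dd x>0$, so $n=1$.
\end{remark}

\subsection{Non-existence of asymptotic multi-solitons}

\begin{corollary}\label{cor:final}
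Assume $n<\infty$, which is automatic if $\alpha>0$.
\begin{itemize}
\item[(1)] Formula~\eqref{power} holds with $c_\alpha=\int_0^\infty|\phi_2(y;\kappa_0)|^2\dd y$.
\item[(2)] Let $w(t)=\sqrt t$ if $\alpha>0$ and $w(t)=\sqrt{t\ln t}$ if $\alpha=0$. For every integer $M\ge0$ there is $\epsilon_M>0$ such that, for all large $t$,
\[
\int_\R\|\q\q^\dagger-\mathbf\Sigma\|^2\dd x\ge\epsilon_M\,w(t)
\]
for every piecewise constant matrix function $\mathbf\Sigma(x)$ with at most $M$ jumps.
\end{itemize}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:mu}, $\mathcal M=-\Omega_{11}|_{\xi=0}+O(1)$. For $\alpha=0$, part (1) follows from~\eqref{main2}. For $\alpha>0$, formula~\eqref{Om} gives
\[
\mathcal M=\tfrac12Z_{11}(0)\sqrt t+\tfrac12Z_{11}'(0)\,\ell\ln t+O(1).
\]
Here $Z_{11}'=1-2|\phi_2|^2$, and $Z_{11}(s)-s\to0$ as $s\to+\infty$. Hence $Z_{11}(0)=2c_\alpha$ and $Z_{11}'(0)=\alpha$.

For (2), divide $-1\le y\le1$ into $M+1$ equal parts. The limiting profile is real-analytic and not constant. So each part contains two subintervals on which its averages differ. By Theorems~\ref{thm:non} and~\ref{thm:ort}, the corresponding averages of $\q\q^\dagger$ differ by at least a fixed amount for large $t$. Since $\mathbf\Sigma$ is constant on one of the parts, the Cauchy-Schwarz inequality gives $\int_{-1}^1\|\q\q^\dagger-\mathbf\Sigma\|^2\dd y\ge\epsilon_M$.
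\end{proof}

For a superposition of finitely many localized waves of fixed shapes, the matrix $\q\q^\dagger$ stays at a bounded $L^2$ distance from such step functions. Part (2) thus shows that the solution moves away from every such superposition at a definite rate. For the data considered here, this is a quantitative form of~\cite[Theorem 3]{HMZ}, valid for every $N$.

\section{Discussion and final remarks}\label{s:final}

Non-parallel boundary conditions produce a spreading wall that travels with velocity $-3\sigma$. In the non-orthogonal case its limiting shape depends only on $\q_\pm$, and the initial datum enters through the drift coefficient $\ell$. In the orthogonal case the datum enters at leading order only through the integer $n$. Solitons, sound waves and any spectral singularities away from $z=0$ are all absorbed in the constant of Theorem~\ref{thm:sum}.

The results also address the question about dispersive shocks raised in~\cite{HMZ}. For $n<\infty$, formulas~\eqref{power} and~\eqref{Frob} and the reflection symmetry give
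\[
\int_{\pm\xi>0}\|\q\q^\dagger-\bP_\pm\|^2\dd x=O\big(\sqrt{t\ln t}\big).
\]
Hence no region of width proportional to $t$ carries oscillations of order one in the intensity or the polarization.

Several questions remain. We have not determined the overall phase of $\q$. In the orthogonal case we have proved only weak convergence, and the model suggests rapid oscillations of the relative phase of the two components. When $a$ vanishes to infinite order we have only a lower bound on the spreading. Finally, the case $\|\q_+\|\ne\|\q_-\|$ is not covered by the present argument.

\end{document}
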